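\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1}\ }
{\qquad$\Box$\par\medskip}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Li}{\mathop{\mathrm{Li}}}

\begin{document}

\title{Asymptotics for the largest number of ordered factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K(n)$ count the ways of writing $n$ as an ordered product of integers
greater than one, and define $\rho>1$ by $\zeta(\rho)=2$. We prove that
\[
\max_{n\le x}K(n)=x^\rho\exp\left(-(C+o(1))
\frac{(\log x)^{1/\rho}}{\log\log x}\right),
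\]
where $C=-\rho^2\zeta(1/\rho)(-2/\zeta'(\rho))^{1/\rho}\approx5.768$.
Previously the coefficient was only known to lie between two positive
constants. We go on to find an asymptotic formula for the maximum itself,
to locate the exponents of the integers at which $K$ sets a record, and to
show that at least $(\log x)^{2-o(1)}$ records are set up to $x$.
\end{abstract}

\section{Introduction}

This paper concerns a question going back to the 1930s: \textit{How many
ordered factorizations can an integer not exceeding $x$ have?} An
\emph{ordered factorization} of $n$ is a sequence of integers, each greater
than one, with product $n$. Their number $K(n)$ is \emph{Kalm\'ar's
function}, with $K(1)=1$, and we put
\[
K^*(x)=\max_{n\le x}K(n).
\]
We call $N$ a \emph{champion} if $K(n)<K(N)$ for all $n<N$.

For example, $K(12)=8$, the factorizations being
\[
12,\quad 2\cdot6,\quad 6\cdot2,\quad 3\cdot4,\quad 4\cdot3,\quad
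2\cdot2\cdot3,\quad 2\cdot3\cdot2,\quad 3\cdot2\cdot2.
\]
Table~\ref{champs} lists the first few champions.

\begin{table}[htbp]
\caption{\label{champs}Small champions}
\[
\begin{array}{||c||r|r|r|r|r|r|r|r|r|r|r|r||}
\hline
N    & 1 & 4 & 6 & 8 & 12 & 24 & 36 & 48 & 72 & 96 & 120 & 144\\
\hline
K(N) & 1 & 2 & 3 & 4 & 8 & 20 & 26 & 48 & 76 & 112 & 132 & 208\\
\hline
\end{array}
\]
\end{table}

Write $n=\prod_pp^{\alpha_p}$ and $\Omega(n)=\sum_p\alpha_p$; the letter $p$
always denotes a prime. The function $K$ has other descriptions.

{\bf Counting chains of divisors}
Taking partial products, we see that $K(n)$ counts the chains from $1$ to $n$
in the divisor lattice. For squarefree $n$ these correspond to the total
preorders on the prime factors of $n$.

{\bf Counting matrices with no zero columns}
Record the exponents of each factor in a column. Then $K(n)$ counts the
matrices of non-negative integers with row sums $\alpha_p$ and no zero
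columns, the number of columns being unrestricted.

\medskip

Let $\rho=1.728647\ldots$ be the root greater than one of $\zeta(\rho)=2$.
Kalm\'ar~\cite{Kal} proved that $\sum_{n\le x}K(n)$ is asymptotic to a
constant times $x^\rho$. Hille~\cite{Hil} showed that
$K^*(x)=x^{\rho+o(1)}$, and Erd\H{o}s~\cite{Erd} announced that
$\log(x^\rho/K^*(x))$ lies between two powers of $\log x$. Klazar and
Luca~\cite{KL} found the correct power, which is $1/\rho$. The best result
known to us is due to Del\'eglise, Hernane and Nicolas~\cite{DHN}: there are
positive constants $C_1$ and $C_2$ such that, for large $x$,
\begin{equation}\label{known}
C_1\frac{(\log x)^{1/\rho}}{\log\log x}\le\log\frac{x^\rho}{K^*(x)}
\le C_2\frac{(\log x)^{1/\rho}}{\log\log x}.
\end{equation}
This left open whether the coefficient in (\ref{known}) has a limit, and if
so what it is. Hernane and Nicolas~\cite{HN} had reached the same point for
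ordered factorizations into primes. Open problems on the two functions are
collected at the end of~\cite{HN} and in \cite[Section~5.6]{DHN}.

We find the limit in Section~2. After some preparation in Section~3, we
obtain in Section~4 a formula for $K^*(x)$ whose relative error tends to
zero. Section~5 deals with champions, and Section~6 finds the limit for
factorizations into primes.

The method comes from the work of Cameron, Prellberg and Stark~\cite{CPS} on
zero-one matrices with no zero rows or columns. They allow zero rows and
columns, compensate by putting geometric weights on the dimensions, and read
the resulting sum of positive terms both as a saddle point problem and as a
way of sampling. The corresponding identity for $K(n)$ is classical (see the
survey~\cite{KM}). We use it to express $K(n)/n^\rho$ as a sum of
probabilities under which the exponents of $n$ are independent. Maximizing
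$K$ then becomes a matter of finding the modes of these distributions, one
prime at a time.

Throughout, $\{t\}$ is the fractional part of $t$, and
\[
L=\log x,\qquad \theta=\frac1\rho=0.57848\ldots,\qquad
A(s)=-\frac{\zeta'(s)}{\zeta(s)}=\sum_p\frac{\log p}{p^s-1},
\]
\[
a=\frac1{A(\rho)}=1.10002\ldots,\qquad b=-A'(\rho)>0,\qquad
\cP(s)=\sum_pp^{-s}.
\]
We assume that $x$ is large.

\section{The maximal order of $K(n)$}

\begin{theorem}\label{main}
As $x\to\infty$,
\[
\log K^*(x)=\rho\log x-(C+o(1))\frac{(\log x)^{1/\rho}}{\log\log x},
\qquad C=-\rho^2\zeta(1/\rho)\,a^{1/\rho}.
\]
\end{theorem}

Here $\zeta(1/\rho)\approx-1.8267$, so that $C\approx5.768$.

For real $k>0$ define
\[
d_k(n)=\prod_p\prod_{0\le j<\alpha_p}\frac{k+j}{1+j},\qquad
\phi_n(k)=\log d_k(n)-k\log2,
\]
so that $\sum_nd_k(n)n^{-s}=\zeta(s)^k$ for $s>1$. When $k$ is an integer,
$d_k(n)$ counts the factorizations of $n$ into $k$ ordered factors, with the
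factor $1$ allowed.

\begin{prop}\label{ident}
For $n>1$,
\[
K(n)=\sum_{k=1}^\infty\frac{d_k(n)}{2^{k+1}}
=\frac12\sum_{k=1}^\infty\ee^{\phi_n(k)}.
\]
\end{prop}

\begin{pf}
An ordered factorization with $i$ factors can be padded with ones to length
$k$ in $\binom ki$ ways, and $\sum_k2^{-k-1}\binom ki=1$.
\end{pf}

The next lemma is a form of the asymptotic formula of Evans~\cite{Ev}. We
prove it because we also need to know the spread of the terms.

\begin{lemma}\label{laplace}
Let $n>1$ and $\Omega=\Omega(n)$. The function $\phi_n$ has a unique maximum,
at a point $\kappa=\kappa(n)$ with $1<\kappa\le\Omega/\log2$ and
$\kappa\asymp\Omega$. With $V=V(n)=-\phi_n''(\kappa)$,
\begin{equation}\label{evans}
K(n)=\sqrt{\frac{\pi}{2V}}\;\ee^{\phi_n(\kappa)}\bigl(1+O(1/\Omega)\bigr),
\qquad K(n)\asymp\sqrt\Omega\,\ee^{\phi_n(\kappa)}.
\end{equation}
Moreover, a random positive integer $Z$ with
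$\PP(Z=k)=\ee^{\phi_n(k)}/(2K(n))$ satisfies
\[
\EE(Z-\kappa)^2\ll\Omega,\qquad
\PP(|Z-\kappa|>\Omega^{3/5})\ll\Omega^{-2}.
\]
\end{lemma}

\begin{pf}
The derivative $\phi_n'(k)+\log2$ is a sum of $\Omega$ terms $1/(k+j)$ with
$0\le j\le\Omega-1$. Hence $\phi_n$ is strictly concave and
\[
\Omega/\log2-\Omega+1\le\kappa\le\Omega/\log2.
\]
Also $V\asymp1/\Omega$, and $\phi_n^{(r)}(k)\ll\Omega^{1-r}$ for $r=3,4$ and
$k\ge\kappa/2$. Each value of $\Omega$ allows only finitely many functions
$\phi_n$, so we may take $\Omega$ large. For $|t|\le\Omega^{3/5}$, Taylor's
theorem gives
\[
\ee^{\phi_n(\kappa+t)-\phi_n(\kappa)}=\ee^{-Vt^2/2}
\left(1+\frac{\phi_n'''(\kappa)}6t^3
+O\left(\frac{t^4}{\Omega^3}+\frac{t^6}{\Omega^4}\right)\right).
\]
For $|t|>\Omega^{3/5}$, concavity bounds the left side by
$\exp(-c\,\Omega^{-2/5}|t|)$ for some $c>0$. By Poisson summation, for each
fixed $m$ the sum of $t^m\ee^{-Vt^2/2}$ over $t\in\mathbb{Z}-\kappa$ differs
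from the corresponding integral by an amount exponentially small in $\Omega$.
So the cubic term is negligible, and the error term has relative size
$O(1/\Omega)$ after summation. Proposition~\ref{ident} now gives
(\ref{evans}), and the same bounds give the statements about $Z$.
\end{pf}

For $k\ge1$ and $s>1$, the formula
\[
\PP_{k,s}(n)=\frac{d_k(n)}{n^s\zeta(s)^k}
\]
defines a probability distribution on the positive integers. Under it the
exponents $\alpha_p$ are independent negative binomial variables.
Proposition~\ref{ident} says that $2K(n)/n^\rho=\sum_k\PP_{k,\rho}(n)$. Put
\[
\mu_p=\mu_p(k,s)=\frac{k-1}{p^s-1}.
\]
Multiplying $n$ by $p$ multiplies its probability by
$p^{-s}(k+\alpha_p)/(1+\alpha_p)$, and this is at least $1$ exactly when
$\alpha_p+1\le\mu_p$. Thus the modes of $\PP_{k,s}$ are the integers with
\begin{equation}\label{mode}
\mu_p-1\le\alpha_p\le\mu_p\qquad\mbox{for all }p.
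\end{equation}
These are Ramanujan's superior highly composite numbers for the function
$d_k$; see~\cite{Ram}. Define
\[
H(k,s)=-\log\max_n\PP_{k,s}(n)\ge0,\qquad
S_i(k,s)=\sum_p\{\mu_p\}(\log p)^i\quad(i=0,1).
\]
For $k\ge2$ and $3/2\le s\le2$, Chebyshev's estimate gives
\begin{equation}\label{cheb}
\sum_p\min(1,\mu_p)\log p\ll k^{1/s}.
\end{equation}
In this range, therefore, $S_0$ and $S_1$ are $O(k^{1/s})$, and every mode
$n$ satisfies
\begin{equation}\label{modesize}
\log n=(k-1)A(s)+O(k^{1/s}).
\end{equation}

To estimate $H$ we introduce
\[
f(t)=\int_0^t\{y\}\frac{\dd y}y,\qquad F_s(k)=\sum_pf(k/p^s).
\]

\begin{lemma}\label{entropy}
\begin{description}
\item{(a)} For $k\ge2$ and $3/2\le s\le2$, the function $H$ is continuous and
piecewise smooth in each variable, with
\[
k\frac{\partial H}{\partial k}=S_0(k,s)+O(1),\qquad
\frac{\partial H}{\partial s}=-S_1(k,s)+O(1).
\]
\item{(b)} For $k\ge2$ we have $H(k,\rho)=F_\rho(k)+O(\log k)$.
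\item{(c)} For fixed $s>1$ we have
$F_s(k)\sim-s^2\zeta(1/s)\,k^{1/s}/\log k$ as $k\to\infty$.
\end{description}
\end{lemma}

\begin{pf}
(a) With $\alpha=\lfloor\mu_p\rfloor$, the prime $p$ contributes to $H$ the
continuous function
\[
H_p=s\alpha\log p-k\log(1-p^{-s})-\sum_{j<\alpha}\log\frac{k+j}{1+j}.
\]
Locally, only finitely many primes have $\alpha>0$. Away from the points
where $\mu_p$ is an integer,
\[
\frac{\partial H_p}{\partial s}
=-\left(\{\mu_p\}+\frac1{p^s-1}\right)\log p
\]
and
\[
\frac{\partial H_p}{\partial k}
=\int_0^{\mu_p}\frac{\dd y}{k-1+y}-\sum_{j<\alpha}\frac1{k+j}
=\frac{\{\mu_p\}}k+O\left(\frac{\mu_p}{k^2}\right).
\]
Now sum over $p$, using $\sum_p\mu_p\ll k$.

(b) Integrate the first formula in (a) from $2$ to $k$. By (\ref{cheb}),
replacing $\dd k/k$ by $\dd k/(k-1)$ changes the integral by $O(1)$. This
gives
\[
H(k,\rho)=\sum_pf(\mu_p(k,\rho))+O(\log k).
\]
We have $|f(t)-f(t')|\le\min(1,t)\log(t/t')$ for $t\ge t'>0$, and the
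logarithm of the ratio of $\mu_p$ to $k/p^\rho$ is $O(1/k+p^{-\rho})$. So the
last sum is $F_\rho(k)+O(1)$.

(c) Exchanging the sum and the integral,
\begin{equation}\label{Fint}
F_s(k)=\int_0^\infty\pi\bigl((k/t)^{1/s}\bigr)\{t\}\frac{\dd t}t
=s\int_2^\infty\pi(y)\{k/y^s\}\frac{\dd y}y.
\end{equation}
In the first integral, the range $t>\sqrt k$ contributes $O(k^{1/(2s)})$. On
the remaining range we apply the prime number theorem and dominated
convergence, obtaining
\[
F_s(k)\sim\frac{s\,k^{1/s}}{\log k}\int_0^\infty\{t\}\,t^{-1/s-1}\dd t.
\]
The result follows from the standard formula \cite[Section~2.1]{Tit}
\begin{equation}\label{mellin}
\int_0^\infty\{t\}\,t^{-z-1}\dd t=-\frac{\zeta(z)}z\qquad(0<\Re z<1).
\end{equation}
\end{pf}

The definition of $H$ shows that, for $n\le x$, $k\ge1$ and $s>1$,
\begin{equation}\label{Psi}
\phi_n(k)\le\Psi(k,s):=sL+k\log\frac{\zeta(s)}2-H(k,s).
\end{equation}
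From now on we use the coordinates
\[
k=aL(1+u),\qquad s=\rho+v.
\]
If $k=\kappa(n)$ and $n\le x$, then $1<k\le L/(\log2)^2$, and so $|u|\le1$.
Since $\log(\zeta(s)/2)=-v/a+bv^2/2+O(|v|^3)$, for $|u|\le1$ and $|v|\le1/5$
we have
\begin{equation}\label{expand}
\Psi(k,s)=\rho L-H(k,s)-uvL+\tfrac12abLv^2+O\bigl(Lv^2(|u|+|v|)\bigr).
\end{equation}
Hence there is a small constant $c_0>0$ such that
\begin{equation}\label{local}
\Psi(k,\rho+c_0u)\le\rho L-H(k,\rho+c_0u)-\tfrac12c_0u^2L.
\end{equation}

\begin{pf}[Proof of Theorem~\ref{main}]
For the lower bound, let $k$ be the least real number for which the largest
mode of $\PP_{k,\rho}$ exceeds $x$. By (\ref{mode}), the smallest mode is
then at most $x$. We can pass from the smallest mode to the largest through
modes, multiplying at each step by a prime not exceeding $k$. So some mode
$n$ satisfies $x/k<n\le x$, and (\ref{modesize}) gives $k=aL+O(L^\theta)$. By
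Lemmas~\ref{laplace} and~\ref{entropy},
\[
\log K(n)\ge\phi_n(k)-O(1)=\rho\log n-H(k,\rho)-O(1)
=\rho L-(C+o(1))\frac{L^\theta}{\log L}.
\]

For the upper bound, take $N\le x$ with $K(N)=K^*(x)$, and write
$\kappa=\kappa(N)=aL(1+u)$. The lower bound and (\ref{evans}) show that
$\phi_N(\kappa)\ge\rho L-O(L^\theta)$. Since $H\ge0$, the inequalities
(\ref{Psi}) and (\ref{local}) force $u\ll L^{(\theta-1)/2}$. Taking $s=\rho$
in (\ref{Psi}), we conclude that
\[
\log K(N)\le\rho L-H(\kappa,\rho)+O(\log L)
=\rho L-(C+o(1))\frac{L^\theta}{\log L}.
\]
\end{pf}

\section{Integers close to a mode}

The modes are too sparse for finer estimates. We now show that the gaps
between them can be filled by integers which are almost as probable.
Measuring an integer by its loss against a superior number is the method
used by Erd\H{o}s~\cite{Erd2} and Nicolas~\cite{Nic} for highly composite
numbers.

\begin{lemma}\label{approx}
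If $|w|\le2\log L$, there is a rational number $r=\prod_pp^{h_p}$ with
\[
w-\frac1L\le\log r\le w,\qquad
\sum_p|h_p|\,p\le\exp\bigl(O(\sqrt{\log L})\bigr).
\]
\end{lemma}

\begin{pf}
Put $J=\lceil\sqrt{\log L}\,\rceil$ and $m=\lceil J\ee^J\rceil$. Let
$\ell_0=\log2$, and for $1\le j\le J$ let
\[
\ell_j=\sum_{i=0}^j(-1)^{i-1}\binom ji\log(m+i).
\]
The mean value theorem for finite differences gives
$\ell_j=(j-1)!\,\xi_j^{-j}$, with $m\le\xi_j\le m+j$. It follows that
\[
\ell_J\le(J/m)^J\le1/L,\qquad
\ell_{j-1}/\ell_j\le m(1+J/m)^J\le2m\quad(1\le j\le J).
\]
By repeated division with remainder, we can write
$w=\sum_{j=0}^Je_j\ell_j+\eta$, where $0\le\eta<\ell_J$ and the $e_j$ are
integers with $e_0\ll\log L$ and $0\le e_j\le2m$ for $j\ge1$. Take
$\log r=\sum_je_j\ell_j$. Then $r$ is a quotient of two products of
$\ee^{O(J)}$ integers, each at most $2m=\ee^{O(J)}$.
\end{pf}

For use in Section~5 we allow a small perturbation of $\log d_k$. Suppose
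that $k=aL+O(L^\theta)$, and that $g$ is a non-increasing function on the
non-negative integers with
\begin{equation}\label{ghyp}
g(j)=\log\frac{k+j}{1+j}+O(1/L)\qquad\mbox{uniformly in }j.
\end{equation}
Define
\[
G(n)=\sum_p\sum_{j<\alpha_p}g(j).
\]
Since $(k+j)/(1+j)=1+(k-1)/(j+1)$, the following implications hold for
$3/2\le s\le2$ and $1/L\le\eta=o(1)$:
\begin{equation}\label{imp}
\begin{aligned}
g(j)\ge s\log p-\eta\quad&\Longrightarrow\quad j+1\le(1+O(\eta))\mu_p(k,s),\\
g(j)\le s\log p+\eta\quad&\Longrightarrow\quad j+1\ge(1-O(\eta))\mu_p(k,s).
\end{aligned}
\end{equation}

\begin{prop}\label{fill}
There exist $s=\rho+O(L^{\theta-1})$ and
$1\le B\le\exp(O(\sqrt{\log L}))$ with the following property. Let
$\Gamma=\max_n(G(n)-s\log n)$. Then for each $y$ with $|y-L|\le1$ there is an
integer $n$ such that
\[
y-\frac1L\le\log n\le y,\qquad G(n)-s\log n\ge\Gamma-\frac BL.
\]
\end{prop}

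\begin{pf}
An integer maximizes $G(n)-s\log n$ if and only if, for every $p$, we have
$g(\alpha_p)\le s\log p$ and either $\alpha_p=0$ or
$g(\alpha_p-1)\ge s\log p$. By (\ref{imp}), the exponents of a maximizer
satisfy
\begin{equation}\label{near}
\alpha_p=\mu_p+O(\min(1,\mu_p)).
\end{equation}
So (\ref{modesize}) holds for maximizers. For $|s-\rho|\le1/\log L$ it reads
\[
\log n=L-abL(s-\rho)+O\bigl(L(s-\rho)^2+L^\theta\bigr).
\]
The largest maximizer is a non-increasing, left-continuous step function of
$s$. Choose $s$ to be the greatest value at which it exceeds $\ee^L$; then
$s=\rho+O(L^{\theta-1})$. The smallest maximizer is at most $\ee^L$, and by
(\ref{near}) all prime factors of a maximizer are at most $L$. Passing from
the smallest to the largest one prime at a time, we find a maximizer $M$ with
$L-\log L<\log M\le L$.

Apply Lemma~\ref{approx} with $w=y-\log M$, and put $n=Mr$. If $h_p\ne0$ then
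$\mu_p\gg L/p^2$, which is much larger than $|h_p|$. So $n$ is an integer.
In passing from $M$ to $n$, the prime $p$ adds or removes $|h_p|$ terms
$g(j)-s\log p$, each with $j+1=\mu_p+O(|h_p|)$. By (\ref{ghyp}), each such
term is
\[
O\bigl(|h_p|/\mu_p+1/L\bigr)=O\bigl(|h_p|p^2/L\bigr).
\]
The total loss is therefore $O(L^{-1}\sum_ph_p^2p^2)$, which is at most $B/L$
for a suitable $B$.
\end{pf}

\section{The asymptotics of $K^*(x)$}

In this section $k_0=aL$, and we abbreviate $S_i(k_0,\rho)$ to $S_i$ and
$H(k_0,\rho)$ to $H_0$. Let
\[
M_0=\prod_pp^{\lfloor(k_0-1)/(p^\rho-1)\rfloor}.
\]

\begin{theorem}\label{asymp}
We have
\[
K^*(x)=\sqrt{\frac{\pi k_0}{2\cP(\rho)}}\;
\frac{d_{k_0}(M_0)}{2^{k_0}}\left(\frac x{M_0}\right)^{\rho}
\exp\left(\frac{abS_0^2-2S_0S_1}{2L}\right)\bigl(1+O(L^{-1/20})\bigr).
\]
\end{theorem}

Every quantity on the right is an explicit function of $x$. Note that
$2^{-k_0}d_{k_0}(M_0)M_0^{-\rho}=\ee^{-H_0}$. The proof needs two lemmas, the
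first of which supplies the square root.

\begin{lemma}\label{prefactor}
If $n\le x$ and $\phi_n(\kappa(n))\ge\rho L-O(L^\theta)$, then
\[
\kappa(n)=k_0\bigl(1+O(L^{(\theta-1)/2})\bigr),\qquad
V(n)=\frac{\cP(\rho)}{k_0}\bigl(1+O(L^{(\theta-1)/2})\bigr).
\]
\end{lemma}

\begin{pf}
The first estimate follows from (\ref{Psi}) and (\ref{local}), as in the
proof of Theorem~\ref{main}. Let $m_p=\kappa/(p^\rho-1)$, and choose
$\sigma_p=\pm1$ with $\sigma_p(\alpha_p-m_p)\ge0$. For $0<t\le1/2$, the
exponential moment of $\sum_p\sigma_p\alpha_p$ under $\PP_{\kappa,\rho}$ is at
least its single term at $n$. That is,
\[
\PP_{\kappa,\rho}(n)\,\ee^{t\sum\sigma_p\alpha_p}
\le\prod_p\left(\frac{1-p^{-\rho}}{1-p^{-\rho}\ee^{t\sigma_p}}\right)^\kappa
=\exp\Bigl(t\sum_p\sigma_pm_p+O(\kappa t^2)\Bigr).
\]
By hypothesis,
$\PP_{\kappa,\rho}(n)=\ee^{\phi_n(\kappa)}n^{-\rho}\ge\ee^{-O(L^\theta)}$.
Taking $t=L^{(\theta-1)/2}$, we get
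$\sum_p|\alpha_p-m_p|\ll L^{(1+\theta)/2}$. Consequently
\[
V=\sum_p\sum_{j<\alpha_p}\frac1{(\kappa+j)^2}
=\sum_p\int_0^{m_p}\frac{\dd y}{(\kappa+y)^2}+O(L^{(\theta-3)/2}),
\]
and the integral equals $p^{-\rho}/\kappa$.
\end{pf}

The second lemma linearizes $H$. Put
\[
\varepsilon=L^{\theta-1},\qquad Y=L^{1/(1+\rho)}.
\]
Then $\varepsilon Y=L^{-0.0550\ldots}$. The exponent is negative because
$\rho$ exceeds the golden ratio.

\begin{lemma}\label{linear}
If $u,v\ll\varepsilon$, then $H(k,s)=H_0+uS_0-vS_1+O(L^{-1/20})$.
\end{lemma}

\begin{pf}
We claim that, throughout this range,
\begin{equation}\label{Svar}
S_i(k,s)=S_i+O(Y\log L)\qquad(i=0,1).
\end{equation}
Write $\mu_p$ for $\mu_p(k_0,\rho)$ and $\mu_p'$ for $\mu_p(k,s)$. The primes
$p\le Y$ contribute $O(Y)$ to each sum, and the primes $p>L^2$ contribute
$O(1)$. For the others we have $\mu_p'=\mu_p(1+O(\varepsilon\log L))$. Since
$L=Y^{1+\rho}$, summation over these primes gives
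\[
\sum|\mu_p'-\mu_p|\ll\varepsilon LY^{1-\rho}\log L=\varepsilon Y^2\log L.
\]
If a positive integer $j$ lies between $\mu_p$ and $\mu_p'$, then
$j\ll L/Y^\rho=Y$, and $p$ is confined to an interval of length
$O(\varepsilon(L/j)^\theta\log L)$ depending on $j$. Hence
\[
\sum\bigl|\lfloor\mu_p'\rfloor-\lfloor\mu_p\rfloor\bigr|
\ll\sum_{j\ll Y}\bigl(1+\varepsilon(L/j)^\theta\log L\bigr)
\ll Y+\varepsilon Y^2\log L.
\]
Both bounds are $O(Y)$, and the weight $(\log p)^i$ is $O(\log L)$. This
proves (\ref{Svar}).

Integrating Lemma~\ref{entropy}(a), first in $k$ and then in $s$, we obtain
\[
H(k,s)=H_0+S_0\log(1+u)-vS_1+O(\varepsilon Y\log L).
\]
Finally, $u^2S_0\ll L^{3\theta-2}$ and $3\theta-2<-1/4$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{asymp}]
Define
\[
u_0=\frac{S_1-abS_0}L,\qquad v_0=-\frac{S_0}L,\qquad
R=\frac{abS_0^2-2S_0S_1}{2L}.
\]
By (\ref{cheb}) we have $u_0,v_0\ll\varepsilon$ and $R\ll L^{2\theta-1}$.
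Substitute Lemma~\ref{linear} into (\ref{expand}). For $u,v\ll\varepsilon$,
the result can be arranged as
\begin{equation}\label{saddle}
\begin{aligned}
\Psi(k,s)={}&\rho L-H_0+R\\
&-L(u-u_0)(v-v_0)+\tfrac12abL(v-v_0)^2+O(L^{-1/20}).
\end{aligned}
\end{equation}

For the lower bound, apply Proposition~\ref{fill} with $k=k_0(1+u_0)$,
$G=\log d_k$ and $y=L$. Here $\Gamma=k\log\zeta(s)-H(k,s)$. We obtain
$s=\rho+O(\varepsilon)$ and $n\le x$ with $\phi_n(k)\ge\Psi(k,s)-O(B/L)$.
Since $u=u_0$, formula (\ref{saddle}) gives
\[
\phi_n(\kappa(n))\ge\phi_n(k)\ge\rho L-H_0+R-O(L^{-1/20}).
\]
Lemma~\ref{prefactor} applies to $n$, and (\ref{evans}) yields the required
lower bound for $K^*(x)$.

For the upper bound, take $N\le x$ with $K(N)=K^*(x)$, and write
$\kappa=\kappa(N)=k_0(1+u)$. The lower bound shows that
\[
\phi_N(\kappa)\ge\rho L-H_0-O(L^{2\theta-1}),
\]
so Lemma~\ref{prefactor} applies to $N$ as well. In particular
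$u\ll L^{(\theta-1)/2}$, and Lemma~\ref{entropy}(a) with (\ref{cheb}) gives
$H(\kappa,\rho+c_0u)=H_0+O(L^\theta|u|)$. Now (\ref{Psi}) and (\ref{local})
imply that
\[
u^2L\ll L^\theta|u|+L^{2\theta-1}.
\]
Thus $u\ll\varepsilon$, that is,
\begin{equation}\label{kappaN}
\kappa(N)=aL+O(L^\theta).
\end{equation}
We may therefore use (\ref{saddle}) with $v=v_0$, which gives
\[
\phi_N(\kappa)\le\Psi(\kappa,\rho+v_0)=\rho L-H_0+R+O(L^{-1/20}).
\]
Another application of (\ref{evans}) completes the proof.
\end{pf}

The theorem shows that the finer behaviour of $K^*(x)$ is governed by the
error term in the prime number theorem. Let $\Li(y)=\int_2^y\dd t/\log t$ and
\[
I(k)=\rho\int_2^\infty\Li(y)\{k/y^\rho\}\frac{\dd y}y.
\]

\begin{cor}
We have $\log K^*(x)=\rho L-F_\rho(aL)+O(L^{2\theta-1})$. The Riemann
hypothesis holds if and only if, for every $\delta>0$,
\[
\log K^*(x)=\rho L-I(aL)+O(L^{\theta/2+\delta}).
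\]
\end{cor}

\begin{pf}
The first statement follows from Theorem~\ref{asymp} and
Lemma~\ref{entropy}(b). Since $2\theta-1<\theta/2$, the displayed estimate is
equivalent to
\begin{equation}\label{FI}
F_\rho(k)-I(k)\ll k^{\theta/2+\delta}\qquad(k\to\infty).
\end{equation}
The Riemann hypothesis gives $\pi(y)-\Li(y)\ll\sqrt y\log y$, and then
(\ref{FI}) follows from (\ref{Fint}) and $\{t\}\le\min(1,t)$.

Conversely, put $D(w)=\int_2^\infty(\pi(y)-\Li(y))y^{-w-1}\dd y$ for
$\Re w>1$. By (\ref{Fint}) and (\ref{mellin}),
\[
\int_0^\infty\bigl(F_\rho(k)-I(k)\bigr)k^{-z-1}\dd k
=-\frac{\rho\,\zeta(z)}zD(\rho z)\qquad(\theta<\Re z<1).
\]
We have $F_\rho(k)-I(k)\ll k$ for small $k$. So if (\ref{FI}) holds for all
$\delta>0$, the left side is analytic for $\theta/2<\Re z<1$, and $D$ extends
meromorphically to $\Re w>1/2$. The derivative of $wD(w)$ then has residue
zero at every point of this half-plane. But this derivative is
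\[
\cP'(w)+\frac{2^{1-w}}{w-1},
\]
which differs from $\zeta'(w)/\zeta(w)+1/(w-1)$ by a function analytic there.
Hence $\zeta$ has no zero with $\Re w>1/2$.
\end{pf}

\section{Counting champions}

Let $Q(x)$ be the number of champions up to $x$. Del\'eglise, Hernane and
Nicolas~\cite{DHN} gave first-order estimates for the exponents and for the
number of prime factors of a champion, and showed that
$Q(x)\gg(\log x)^{1.07}$. We prove the following.

\begin{theorem}\label{champion}
There is a constant $c$ with the following property. Let $N$ be a
sufficiently large champion, and put $L=\log N$ and
$T=\exp(c\sqrt{\log L})$.
\begin{description}
\item{(a)} There exist $k=aL+O(L^\theta)$ and $s=\rho+O(L^{\theta-1})$ such
that, for every prime $p$, the exponent of $p$ in $N$ satisfies
\[
\frac{k-T}{p^s-1}-1\le\alpha_p\le\frac{k+T}{p^s-1}.
\]
\item{(b)} The next champion is at most $N(1+T/L)$.
\end{description}
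Consequently $Q(x)\ge(\log x)^2\exp\bigl(-O(\sqrt{\log\log x})\bigr)$.
\end{theorem}

\begin{pf}
The idea is that $N$ is also a record for an additive function, obtained by
averaging $\log d_k$ over the terms of Proposition~\ref{ident}. Let $Z$ be
the random variable attached to $N$ in Lemma~\ref{laplace}, and put
\[
g(j)=\EE\log\frac{Z+j}{1+j},\qquad G(n)=\EE\log d_Z(n).
\]
As $Z\ge1$, the function $g$ is non-increasing. For $n>1$,
Proposition~\ref{ident} and Jensen's inequality give
\begin{equation}\label{jensen}
\frac{K(n)}{K(N)}=\EE\,\frac{d_Z(n)}{d_Z(N)}\ge\ee^{G(n)-G(N)}.
\end{equation}
(This is the minorization familiar from the EM algorithm~\cite{DLR}.)

Let $k=\EE Z$. We apply (\ref{kappaN}) with $x=N$. Together with
Lemma~\ref{laplace}, it gives $\Omega(N)\asymp L$ and
\[
k=\kappa(N)+O(\sqrt L)=aL+O(L^\theta).
\]
To check (\ref{ghyp}), put $W=(Z+j)/(k+j)$. Since $\EE W=1$,
\[
\log\frac{k+j}{1+j}-g(j)=\EE(W-1-\log W).
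\]
The quantity being averaged is non-negative. It is $O((Z-k)^2/k^2)$ when
$Z\ge k/2$. Otherwise it is at most $\log k$, and this happens with
probability $O(L^{-2})$. So the expectation is $O(1/L)$, uniformly in $j$.
Let $s$, $B$ and $\Gamma$ be given by Proposition~\ref{fill}.

(a) Taking $y=L$, we get $n\le N$ with $G(n)\ge\Gamma+sL-\eta$, where
$\eta=(B+2)/L$. As $N$ is a champion, (\ref{jensen}) shows that
$G(N)\ge G(n)$. Hence $G(N)-sL\ge\Gamma-\eta$. Comparing $N$ with $Np$, and
with $N/p$ when $p$ divides $N$, we find that
\[
g(\alpha_p)\le s\log p+\eta,\qquad
g(\alpha_p-1)\ge s\log p-\eta\quad\mbox{if }\alpha_p\ge1.
\]
Now (\ref{imp}) gives (a), provided that $c$ is large enough.

(b) Taking $y=L+(B+1)/L$, we get $n$ with $L+B/L\le\log n\le y$ and
\[
G(n)\ge\Gamma+sL+(s-1)B/L>\Gamma+sL\ge G(N).
\]
By (\ref{jensen}) we have $K(n)>K(N)$, so there is a champion in $(N,n]$.
This proves (b).

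Finally, (b) shows that the logarithms of the champions have gaps at most
$\exp(O(\sqrt{\log\log x}))/\log x$ throughout the interval
$[\frac12\log x,\log x]$. The bound for $Q(x)$ follows.
\end{pf}

We have no matching upper bound. In particular, we have not proved that
$Q(x)$ is bounded by a power of $\log x$.

\section{The function $K_{\cP}(n)$}

Let $K_{\cP}(n)=\Omega(n)!/\prod_p\alpha_p!$ be the number of ordered
factorizations of $n$ into primes. Define $\lambda=1.3994\ldots$ by
$\cP(\lambda)=1$, and put $a_1=-1/\cP'(\lambda)$. The analogue of
(\ref{known}), with $\lambda$ in place of $\rho$, is proved in~\cite{HN}.
Here too the coefficient has a limit.

\begin{theorem}
As $x\to\infty$,
\[
\log\max_{n\le x}K_{\cP}(n)=\lambda\log x
-(C'+o(1))\frac{(\log x)^{1/\lambda}}{\log\log x},
\]
where $C'=-\lambda^2\zeta(1/\lambda)\,a_1^{1/\lambda}$.
\end{theorem}

\begin{pf}
Poisson distributions take the place of negative binomial ones. For $n>1$
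write $\Omega=\Omega(n)$ and
\[
\ee^{\psi_n(k)}=\frac{\ee^{-k}k^{\Omega}}{\prod_p\alpha_p!}
=n^s\ee^{k(\cP(s)-1)}\prod_p
\frac{\ee^{-k/p^s}(k/p^s)^{\alpha_p}}{\alpha_p!}\qquad(s>1).
\]
The maximum of $\psi_n$ is at $k=\Omega$, and Stirling's formula gives
$K_{\cP}(n)\asymp\sqrt\Omega\,\ee^{\psi_n(\Omega)}$. The largest value of
$\ee^{-t}t^\alpha/\alpha!$ is attained when $t-1\le\alpha\le t$. It equals
$\ee^{-f(t)}$, as one sees by differentiating its logarithm in $t$. Thus
\begin{equation}\label{poisson}
\psi_n(k)\le s\log n+k(\cP(s)-1)-F_s(k),
\end{equation}
with equality when $n$ is a mode of the product of Poisson distributions.

Take $s=\lambda$. Every mode then has $\log n=k/a_1+O(k^{1/\lambda})$. Raise
$k$ until the largest mode first exceeds $x$. As in the proof of
Theorem~\ref{main}, there is then a mode with $x/k<n\le x$, and $k\sim a_1L$.
Lemma~\ref{entropy}(c) gives the lower bound.

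For the upper bound, fix a small $\delta>0$ and let $1<n\le x$. If
$\Omega\le(1-\delta)a_1L$, take $k=\Omega$ and $s=\lambda-v$ in
(\ref{poisson}), where $v>0$ is fixed and small in terms of $\delta$. Then
\[
\psi_n(\Omega)\le\lambda L-\delta vL+O(v^2L)\le\lambda L-\delta vL/2,
\]
which is more than enough. Otherwise take $s=\lambda$. Since $F_\lambda$ is
increasing,
\[
\psi_n(\Omega)\le\lambda L-F_\lambda((1-\delta)a_1L).
\]
Now apply Lemma~\ref{entropy}(c) and let $\delta\to0$.
\end{pf}

\paragraph{Remark} The root $\lambda$ is smaller than the golden ratio, so
the argument of Lemma~\ref{linear} does not give an error tending to zero for
$K_{\cP}$. We leave open the analogue of Theorem~\ref{asymp} for this
function.

\end{document}
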